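\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\def\h{\mathcal H}
\def\F{\mathcal F}
\def\M{\mathcal M}
\def\PP{\mathcal P}

\title{A short proof of stability for connected hypergraphs avoiding Berge-paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Berge-path of length $k$ consists of $k+1$ distinct vertices in a row and $k$ distinct hyperedges, one covering each consecutive pair. Gerbner, Nagy, Patk\'os, Salia and Vizer gave a stability theorem for large connected $r$-uniform hypergraphs with no such path when $k\ge(2+\varepsilon)r+q_\varepsilon$. They conjectured that $k\ge 2r+q$ suffices for an absolute constant $q$.

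We give a short, self-contained proof that works for $k\ge 2r+21$. For odd $k$ we obtain exactly their conclusion. For even $k$ their statement overlooks some configurations with vertices of degree at most two. We give counterexamples to it and prove a corrected version, which comes from an exact description of all the hypergraphs above their threshold.
\end{abstract}

\section{Introduction}

A classical theorem of Erd\H{o}s and Gallai \cite{EG} says that an $n$-vertex graph with no path of length $k$ has at most $(k-1)n/2$ edges. The bound is attained by disjoint cliques, and it can be improved for connected graphs. The connected problem was solved by Kopylov \cite{Kop} and by Balister, Gy\H{o}ri, Lehel and Schelp \cite{BGLS}. F\"uredi, Kostochka and Verstra\"ete \cite{FKV} described the nearly extremal graphs. We are concerned with the same questions for hypergraphs.

\begin{definition}
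A \emph{Berge-path} of length $t$ is a sequence $v_0,h_1,v_1,\dots,h_t,v_t$ of distinct \emph{defining vertices} $v_i$ and distinct hyperedges $h_i\supseteq\{v_{i-1},v_i\}$. The pairs $\{v_{i-1},v_i\}$ are its \emph{steps}. Two Berge-paths are \emph{disjoint} if they share neither a defining vertex nor a hyperedge. A hypergraph is \emph{connected} if any two vertices are joined by a Berge-path.
\end{definition}

The Erd\H{o}s--Gallai theorem was extended to Berge-paths by Gy\H{o}ri, Katona and Lemons \cite{GKL}, with one case supplied by \cite{DGMT}. In the connected setting the following $r$-uniform constructions appear.

\begin{definition}
Fix an $a$-subset $A$ of an $n$-set. The hyperedges of $\h_{n,a}$ are the $r$-sets with at most one vertex outside $A$. We get $\h_{n,a,b}$ by adding all $r$-subsets of $A\cup B$, where $B$ is a $b$-set disjoint from $A$. We get $\h^+_{n,a}$ by adding one arbitrary hyperedge to $\h_{n,a}$.

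To add a \emph{pendant hyperedge} means to add a set $D$ of at least two new vertices and one hyperedge $D\cup A'$ with $A'\subseteq A$. The classes $\mathbb H'_{n,a}$, $\mathbb H'_{n,a,2}$ and $\mathbb H^+_{n,a}$ consist of the $n$-vertex hypergraphs obtained by adding pendant hyperedges to some $\h_{m,a}$, $\h_{m,a,2}$ and $\h^+_{m,a}$, respectively, where $m\le n$.
\end{definition}

Throughout the paper $r\ge3$, $|\h|$ is the number of hyperedges of $\h$, and
\[
d=\floor{\frac{k-3}{2}},\qquad a=d+1,\qquad b=k-2d .
\]
Thus $b=3$ for odd $k$ and $b=4$ for even $k$.

For large $n$, the largest connected $r$-uniform hypergraph with no Berge-path of length $k$ is $\h_{n,a}$ if $k$ is odd and $\h_{n,a,2}$ if $k$ is even. F\"uredi, Kostochka and Luo \cite{FKL2} proved this for $k\ge4r$. Gy\H{o}ri, Salia and Zamora \cite{GSZ} proved it, with uniqueness, for $k\ge 2r+13$. Recently Zhao, Gerbner and Zhou \cite{ZGZ} obtained the extremal number for $k\ge 2r+1$, and Li and Luo \cite{LL} settled the range $r+2\le k\le 2r$, where the answer is different.

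Stability was studied by Gerbner, Nagy, Patk\'os, Salia and Vizer \cite[Theorems 6 and 7]{GNPSV}. Suppose that $k\ge(2+\varepsilon)r+q_\varepsilon$, $n$ is large, and $\h$ is connected, has no Berge-path of length $k$ and satisfies $|\h|>|\h_{n,d,b}|$. They state that $\h$ lies in a member of $\mathbb H'_{n,a}$ if $k$ is odd, and in a member of $\mathbb H'_{n,a,2}\cup\mathbb H^+_{n,a}$ if $k$ is even. They also state that no pendant hyperedges are needed when the minimum degree is at least 2. Their proof is a long case analysis of the way the hyperedges meet a longest Berge-cycle.

For even $k$ both statements are false as they stand, as the following examples show.
\begin{itemize}
\item Let $3\le t\le r-1$. Add to $\h_{n-t,a}$ a set $T$ of $t$ new vertices and two distinct hyperedges $T\cup A_1$ and $T\cup A_2$ with $A_1,A_2\subseteq A$. We write $\h^{++}_{n,a}$ for any such hypergraph. Its minimum degree is 2.
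\item Add to $\h_{n-2,a}$ two new vertices $x_1,x_2$ and the hyperedges $\{x_1,y\}\cup A'$ and $\{x_2,y\}\cup A'$, where $y\notin A$ is an old vertex and $A'\in\binom{A}{r-2}$.
\end{itemize}
Both examples are connected and have $n\binom a{r-1}-O(1)>|\h_{n,d,4}|$ hyperedges. A Berge-path of length $k=2a+2$ has at least two steps that avoid $A$. These must use the two new hyperedges, and then the path cannot have any other step. So there is no such path.

An embedding of either example into a member of $\mathbb H'_{n,a,2}\cup\mathbb H^+_{n,a}$ must preserve $A$, the set of vertices of degree linear in $n$. In such a member, the parts outside $A$ of two hyperedges that each have at least two vertices there are either disjoint or the same pair. The two new hyperedges violate this. (The last step of the proof in \cite{GNPSV} relies on a Berge-cycle of length $k-1$, which need not exist for even $k$.)

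To state the correct result we need some terminology.

\begin{definition}
Let $A\subseteq V(\h)$. The \emph{trace} of a hyperedge $h$ is $h\setminus A$. The \emph{components} of $\h-A$ are the connected components formed by the traces on $V(\h)\setminus A$. A \emph{$t$-tail} is a Berge-path of length $t$ whose first defining vertex, and no other, is in $A$.

A component is \emph{trivial} if it has one vertex or meets only one hyperedge. A nontrivial component is a \emph{bush} if the last vertex of every $2$-tail ending in it lies in no hyperedge besides the two of that tail.
\end{definition}

Bushes are very sparse. If a hyperedge $h$ meets both $A$ and a bush $C$, then the neighbors of $h\cap C$ in $C\setminus h$ have degree one, and so $C\setminus h$ has no other vertices. Each example above contains a bush.

In the next three theorems we assume that
\begin{equation}\label{hyp}
\begin{gathered}
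k\ge\max\{2r+7,\,27\},\quad n\ge n_{k,r}\text{ is sufficiently large, and}\\
\h\text{ is a connected $n$-vertex $r$-uniform hypergraph with }|\h|>|\h_{n,d,b}|.
\end{gathered}
\end{equation}
This covers every $k\ge 2r+21$. It therefore contains the range of \cite{GNPSV} and gives the range $k\ge 2r+q$ conjectured there.

\begin{theorem}\label{deg2}
Assume \eqref{hyp}. Let $\h$ have minimum degree at least $2$ and no Berge-path of length $k$.
\begin{itemize}
\item If $k$ is odd, then $\h\subseteq\h_{n,a}$.
\item If $k$ is even, then $\h$ is a sub-hypergraph of $\h_{n,a,2}$, $\h^+_{n,a}$ or $\h^{++}_{n,a}$. The third option is needed only when $r\ge4$ and the minimum degree is exactly $2$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{general}
Assume \eqref{hyp}. Let $\h$ have no Berge-path of length $k$.
\begin{itemize}
\item If $k$ is odd, then $\h$ is a sub-hypergraph of a member of $\mathbb H'_{n,a}$.
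\item If $k$ is even, then $\h$ is a sub-hypergraph of a member of $\mathbb H'_{n,a,2}\cup\mathbb H^+_{n,a}$, or there is an $a$-set $A$ such that $\h-A$ has a bush and all its nontrivial components are bushes.
\end{itemize}
\end{theorem}

Apart from $\h^{++}_{n,a}$ and the bushes, which cannot be omitted, these are the conclusions of \cite{GNPSV}. Both theorems follow from an exact criterion. An \emph{obstruction} for $A$ is a $2$-tail if $k$ is odd. If $k$ is even, it is a $3$-tail or a pair of disjoint $2$-tails.

\begin{theorem}\label{tails}
Assume \eqref{hyp}. Then $\h$ has no Berge-path of length $k$ if and only if some set $A$ of $a$ vertices has no obstruction.
\end{theorem}

\subsection*{Notation}
We identify a hypergraph with its set of hyperedges. For a set system $\F$, we write $\partial\F$ for the set of pairs contained in a member of $\F$. The \emph{incidence graph} of $\h$ joins each hyperedge to its vertices. Berge-paths are the paths of this graph that start and end in $V(\h)$. We put $\lambda=\binom d{r-1}$, and $\binom dj=0$ for $j<0$. By \eqref{hyp} we have $d\ge r+2$, $d\ge12$ and $k\le 2d+4$. Vandermonde's identity gives
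\begin{equation}\label{size}
|\h_{n,d,b}|=\binom dr+(n-d)\lambda+\sum_{j\ge2}\binom bj\binom d{r-j}.
\end{equation}

\subsection*{An informal outline of the proof}
We replace $\h$ by a graph $G$ of minimum degree at least $d$ whose paths lift to Berge-paths. A depth-first search and the pigeonhole principle give $d$ vertices of $G$ with many common neighbors. A path through all $d$ of them has room for at most $b-1\le3$ further steps, so the rest of $G$ is very simple. Counting shows that it is a large star with at most one extra edge. The center of the star is the last vertex of $A$.

We use only Hall's theorem and the LYM inequality \cite{Lub}. The passage to a graph is the matching argument of F\"uredi, Kostochka and Luo \cite{FKL} and of Gerbner, Methuku and Palmer \cite{GMP}, which was applied to the connected problem in \cite{ZGZ}. Shrinking hyperedges within an antichain and counting by LYM comes from \cite{FKL2}. The deletion of small sets of low degree is taken from \cite{GNPSV}, and the rotation in Claim~\ref{bip} is P\'osa's \cite{Posa}.

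\section{Proof of Theorem~\ref{tails}}

We begin with the easy direction. Let $P$ be a Berge-path of length $k$ and let $|A|=a$; we find an obstruction. If no defining vertex of $P$ is in $A$, go from $A$ to $P$ along a shortest path of the incidence graph and follow the longer half of $P$. This walk begins with a $3$-tail. Otherwise at least $k-2a=b-2$ steps of $P$ avoid $A$. Consider the maximal runs of consecutive defining vertices outside $A$. A run of $t$ vertices gives a $t$-tail. So we are done unless $k$ is even and there are two runs of two vertices. Extend these to $A$ in the same direction along $P$, or inwards if they are the two ends of $P$. This gives two disjoint $2$-tails.

For the rest of this section, $\h$ has no Berge-path of length $k$.

\subsection{Preliminary claims}

\begin{lemma}\label{reduce}
There are a set $U\subseteq V(\h)$ and an antichain $\M$ of $2$-subsets and $r$-subsets of $U$ with the following properties, where $G$ is the graph $(U,\partial\M)$.

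(i) There are injections $e\mapsto\hat e$ from $\M$ to $\h$ and $\phi$ from $E(G)$ to $\h$, each of which maps every set to a hyperedge containing it.

(ii) Every $X\subseteq U$ with $|X|\le k$ meets at least $\lambda|X|$ members of $\M$.

(iii) $|\M|>\binom dr+(|U|-d)\lambda+\sum_{j\ge2}\binom bj\binom d{r-j}$, and $|U|\to\infty$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Choose $\F\subseteq\h$ maximizing $|\F|-|\partial\F|$. For any $t$ pairs of $\partial\F$, at least $t$ members of $\F$ contain one of them, as otherwise deleting these members would improve $\F$. Any $t$ hyperedges outside $\F$ contain together at least $t$ pairs outside $\partial\F$, as otherwise adding them would improve $\F$. By Hall's theorem we can match $\partial\F$ into $\F$, and $\h\setminus\F$ into the pairs outside $\partial\F$, along containment. Let $\M$ consist of $\F$ and the pairs matched to $\h\setminus\F$, and let $U=V(\h)$. Then $\M$ is an antichain, $|\M|=|\h|$, and (i) holds.

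While some $X$ violates (ii), delete $X$ from $U$ and delete the members meeting $X$ from $\M$. This preserves (i) and raises $|\M|-\lambda|U|$ by at least one. So the inequality in (iii), which holds initially by \eqref{size}, is preserved. There are at least $(n-|U|)/k$ deletions, so at the end $2^{|U|}\ge|\M|\ge (n-|U|)/k-d\lambda$. Hence $|U|\to\infty$.
\end{proof}

By the LYM inequality, an antichain of $i$-subsets and $j$-subsets of an $m$-set has at most $\max\{\binom mi,\binom mj\}$ members. As $3\le r\le d-2$, this has two consequences.
\begin{itemize}
\item[(a)] A set of $m\ge d$ vertices contains at most $\binom mr$ members of $\M$.
\item[(b)] If $v\notin W$, then at most $\max\{|W|,\binom{|W|}{r-1}\}$ members of $\M$ contain $v$ and lie in $W\cup\{v\}$. This bound equals $\lambda$ if $|W|=d$ and is smaller if $|W|<d$.
\end{itemize}
By (b) and Lemma~\ref{reduce} (ii), the minimum degree of $G$ is at least $d$. We regard paths of $G$ as Berge-paths by means of $\phi$, so they have at most $k$ vertices. We also have the following standard fact.

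\begin{claim}\label{cycles}
Two disjoint cycles of $G$ have at most $k$ vertices together.
\end{claim}

\begin{proof}
They lift to disjoint cycles of the incidence graph of $\h$, which is connected. Join these by a shortest path and open each cycle next to the point of attachment. The resulting path contains a Berge-path through all vertices of the two cycles of $G$.
\end{proof}

\subsection{Finding $d$ vertices of $A$}

\begin{claim}\label{bip}
Some set $A_0$ of $d$ vertices has $3k$ common neighbors in $G$.
\end{claim}

\begin{proof}
Take a depth-first search forest of $G$. Its paths have at most $k$ vertices and $|U|$ is large, so it has many trees or a vertex with many children. Let $S$ be empty in the first case, and the path from the root to that vertex in the second. Every edge of $G$ joins a vertex to one of its ancestors. So $G-S$ has as many components as we wish, while $|S|\le k$.

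In each component $C$ of $G-S$ choose a longest path $v_1\dots v_p$, in such a way that the least $i$ for which $v_i$ is adjacent or equal to $v_p$ is as small as possible. Put $Z=\{v_i,\dots,v_p\}$ and $c=|Z|$. By this choice,
\begin{equation}\label{last}
\text{the last vertex of any longest path of $C$ has all its $C$-neighbors among the last $c$ vertices.}
\end{equation}
Let $N\subseteq S$ be the neighborhood of $C$. By the pigeonhole principle, there are $3k$ components that agree in $p$, in $c$, in $N$, and in the neighborhoods of $v_1$ and of $v_p$ in $S$. We use only these. If $p=1$, they are single vertices with the same neighborhood, of size at least $d$, and we are done. Otherwise $c\ge2$, and we derive a contradiction.

\medskip
\textbf{Case 1.} $c\le d-1$. By \eqref{last}, each of $v_1$ and $v_p$ has at least $j=d-c+1$ neighbors in $S$. Pick distinct $u_1,\dots,u_j\in S$, adjacent alternately to $v_p$ and to $v_1$. Traverse the chosen paths of $j+1$ components, alternately forwards and backwards, and link them through $u_1,\dots,u_j$. The number of vertices of this path is at least
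\[
(j+1)c+j=(d-c+2)(c+1)-1\ge 3d-1>k,
\]
a contradiction.

\medskip
\textbf{Case 2.} $c\ge d$. Now $Z$ spans a cycle. Put $s=|N|$. If $s=0$, then $2c\le k$ by Claim~\ref{cycles}. If $s\ge1$, link the vertices of $N$ into a path through $s-1$ different components. At each end, continue into a further component, go to its set $Z$ by a shortest path, and go around the cycle. This shows $2c+2s-1\le k$. In both cases $c+s\le d+2$, and so $s\le2$.

Fix one component $C$, and let $X=\{v_{t+1}: v_t\text{ is adjacent to }v_p\}$. Then $d-2\le|X|\le k$. Each $v_{t+1}\in X$ ends the longest path $v_1\dots v_tv_pv_{p-1}\dots v_{t+1}$, whose last $c$ vertices again form $Z$. By \eqref{last}, every member of $\M$ that meets $X$ lies in $Z\cup N$. By (a), the number of these members is at most
\[
\binom{d+2}{r}=\frac{(d+1)(d+2)}{r(d+2-r)}\,\lambda\le\frac{(d+1)(d+2)}{3(d-1)}\,\lambda<(d-2)\lambda .
\]
This contradicts Lemma~\ref{reduce} (ii).
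\end{proof}

Fix $A_0$ and $3k$ of its common neighbors, which we call \emph{connectors}.

\begin{claim}\label{join}
Let $\PP$ be a family of disjoint Berge-paths of $\h$ with at most $k$ defining vertices in all. Suppose that each path has an end in $A_0$, no inner vertex in $A_0$ and no step inside $A_0$, and that at most two of the paths have an end outside $A_0$. Then at most $b-1$ steps of $\PP$ avoid $A_0$.
\end{claim}

\begin{proof}
Discard a connector $v$ if it is a defining vertex of $\PP$, or if $\PP$ uses $\phi(vu)$ for some $u\in A_0$. At least $k\ge d+1$ connectors remain. Add the unused vertices of $A_0$ to $\PP$ as one-vertex paths. Line up all the paths so that the ends outside $A_0$ are at the extremities. Put a new connector between any two consecutive paths, and at each extremity that lies in $A_0$. We obtain a Berge-path in which the vertices of $A_0$ are inner and pairwise non-consecutive. Exactly $2d$ of its steps meet $A_0$, and its length is at most $k-1=2d+b-1$.
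\end{proof}

\subsection{Finding the last vertex of $A$}

Let $\Gamma=G-A_0$. Call a member $e$ of $\M$ \emph{outer} if $|e\setminus A_0|\ge2$. By (a), (b) and Lemma~\ref{reduce} (iii),
\begin{equation}\label{outer}
\text{the number of outer members exceeds }\sum_{j\ge2}\binom bj\binom d{r-j}.
\end{equation}
For an outer member $e$, the set $e\setminus A_0$ is a clique of $\Gamma$. A given clique of size $j\ge2$ arises from at most $\binom d{r-j}$ members, because a pair belonging to $\M$ lies in no other member.

\begin{claim}\label{star}
There is a vertex $z$ of $\Gamma$ such that $\Gamma-z$ has at most $b-3$ edges.
\end{claim}

\begin{proof}
Call a vertex \emph{extreme} if it is an end of a longest path of its component of $\Gamma$. All its neighbors in $\Gamma$ then lie on that path.

Suppose that a longest path of $\Gamma$ has length at least $b$. By Claim~\ref{join} its ends have no neighbor in $A_0$, so $\Gamma$ contains a cycle with at least $d+1$ vertices. The set $A_0$ and $d$ connectors off this cycle span a cycle with $2d$ vertices. As $3d+1>k$, this contradicts Claim~\ref{cycles}. So the paths of $\Gamma$ have length at most $b-1\le3$, and every extreme vertex has at least $d-3\ge8$ neighbors in $A_0$. It follows that
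\begin{equation}\label{forest}
\text{disjoint paths of $\Gamma$ with extreme ends have total length at most }b-1.
\end{equation}
Indeed, otherwise at most four of them already have total length at least $b$. Joining their ends to distinct vertices of $A_0$ contradicts Claim~\ref{join}.

Choose a longest path in each component of $\Gamma$. By \eqref{forest}, their lengths $\ell_i$ sum to at most $b-1$. If each spans its component, then for every $j\ge2$ the graph $\Gamma$ has at most $\sum_i\binom{\ell_i+1}{j}\le\binom bj$ cliques of size $j$. This contradicts \eqref{outer}. So some component is not spanned by its chosen path, which must have length 2 or 3.

If the length is 2, this component is a star, and the other components have at most $b-3$ edges in all. We take its center as $z$.

If the length is 3, then $b=4$ and the other components have no edges. Let the path be $xzwy$. By symmetry, $z$ has a neighbor off the path, so the set $X$ of neighbors of $z$ other than $w$ and $y$ has at least two elements. Take distinct $x_1,x_2\in X$. As $x_1zwy$ is a longest path, the neighbors of $x_1$ in $\Gamma$ are among $z,w,y$. It is adjacent to neither $w$ nor $y$, since $x_2zx_1wy$ and $x_2zx_1yw$ are too long. So the vertices of $X$ have degree one in $\Gamma$. If $w$ had a neighbor $y'\notin\{z,y\}$ in $\Gamma$, then $x_1zx_2$ and $ywy'$ would violate \eqref{forest}. Hence $wy$ is the only edge of $\Gamma-z$.
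\end{proof}

Let $A=A_0\cup\{z\}$, and suppose that $A$ has an obstruction $\mathcal O$. Exactly $b-2$ steps of $\mathcal O$ avoid $A$. It has at most $2b-4$ hyperedges, at most $2b-4$ defining vertices outside $A$, and at most two defining vertices in $A$. We add two steps at $z$ to contradict Claim~\ref{join}.

A \emph{spoke} with \emph{tip} $l$ is a member $e\in\M$ with $e\setminus A_0=\{z,l\}$, where $l\neq z$. Put $\beta=\binom d{r-2}$ and $\gamma=\binom d{r-3}$. At most $\beta$ spokes have a given tip. By Claim~\ref{star}, at most $(b-3)(\beta+\gamma)$ outer members are not spokes. By \eqref{outer}, and since $b\in\{3,4\}$, the number of spokes exceeds
\[
\binom b2\beta+\binom b3\gamma-(b-3)(\beta+\gamma)=(2b-3)\beta+(2b-5)\gamma .
\]
First discard the spokes whose tip is a defining vertex of $\mathcal O$. There are at most $(2b-4)\beta$ of them. Then discard the spokes $e$ for which $\mathcal O$ uses $\hat e$. This second round removes at most $(2b-5)\gamma$ spokes. For $r\ge4$ this holds because $\gamma\ge d>2b-4$. For $r=3$ it holds because the last hyperedge of a tail contains two defining vertices outside $A$, which leaves no room for $z$ and another tip.

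More than $\beta$ spokes remain, so two of them, $e_1$ and $e_2$, have distinct tips $l_1$ and $l_2$. By Claim~\ref{star}, each tip has at most two neighbors in $\Gamma$, and hence at least $d-2\ge10$ in $A_0$. Choose distinct $u_1,u_2\in A_0$ that are not defining vertices of $\mathcal O$, such that $u_il_i\in E(G)$ and $\phi(u_il_i)$ is neither $\hat e_1$, nor $\hat e_2$, nor a hyperedge of $\mathcal O$. This is possible, as at most $1+2+2+4=9$ candidates are excluded at each choice.

If no tail of $\mathcal O$ starts at $z$, add to $\mathcal O$ the Berge-path
\[
u_1,\ \phi(u_1l_1),\ l_1,\ \hat e_1,\ z,\ \hat e_2,\ l_2,\ \phi(u_2l_2),\ u_2 .
\]
If a tail starts at $z$, put $u_1,\phi(u_1l_1),l_1,\hat e_1$ in front of it instead. Either way, we obtain a family as in Claim~\ref{join} with $b$ steps that avoid $A_0$. This contradiction proves Theorem~\ref{tails}. \qed

\section{Proof of Theorem~\ref{deg2} and Theorem~\ref{general}}

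Let $A$ be given by Theorem~\ref{tails}. The hyperedges that lie in $A$ or meet a one-vertex component of $\h-A$ belong to $\h_{n,a}$. Every other trivial component is the trace of a pendant hyperedge, and there are none of these if the minimum degree is at least 2. It remains to describe the nontrivial components.

\begin{claim}\label{hastail}
Every nontrivial component $C$ contains the last vertex of a $2$-tail.
\end{claim}

\begin{proof}
By connectivity, some hyperedge $h$ meets both $A$ and $C$. We are done if a vertex of $h\cap C$ lies in another hyperedge whose trace has at least two vertices. Otherwise $C=h\setminus A$. As $C$ is nontrivial, some $g\ne h$ meets $C$, necessarily in a single vertex $x$. Then $u,g,x,h,y$ is a $2$-tail for $u\in g\cap A$ and $y\in C\setminus\{x\}$.
\end{proof}

If $k$ is odd, there is no $2$-tail, so all components are trivial and both theorems follow.

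Let $k$ be even. We may assume that there is a nontrivial component. Tails ending in different components are disjoint unless they start at the same vertex. So Claim~\ref{hastail} gives the following.
\begin{itemize}
\item[($*$)] If two different vertices of $A$ start $2$-tails ending in $C$, then $C$ is the only nontrivial component.
\end{itemize}

\textbf{Case 1.} Some nontrivial component $C$ is not a bush.

Then a $2$-tail $u,h,x,g,y$ ends in $C$, and $y$ lies in a hyperedge $f\notin\{g,h\}$. As there is no $3$-tail, every hyperedge through $y$ other than $g,h$ has its trace in $\{x,y\}$. In particular, $f$ contains some $u'\in A$, and $u',f,y,g,x$ is also a $2$-tail. So every hyperedge through $x$ other than $f,g$ has its trace in $\{x,y\}$, and this includes $h$. Thus all hyperedges other than $g$ that meet $\{x,y\}$ have their traces in $\{x,y\}$. Since $|f\cup h|\ge4$, the set $f\cup h$ contains two vertices of $A$. By ($*$), $C$ is the only nontrivial component.

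If the trace of $g$ is $\{x,y\}$, then $C=\{x,y\}$, and $\h$ lies in $\h_{m,a,2}$ with pendant hyperedges added, for some $m\le n$.

Otherwise let $w$ be any other vertex of $g\setminus A$, and let $g'\ne g$ be a hyperedge. If $w\in g'$, then $g'$ has no second vertex $w'$ outside $A$, as $u,h,x,g,w,g',w'$ would be a $3$-tail. Nor can $g'$ have trace $\{x,y\}$: it differs from $h$ or from $f$, so $u,h,x,g',y,g,w$ or $u',f,y,g',x,g,w$ would be a $3$-tail. Hence $g$ is the only hyperedge with at least two vertices in $C$, and $\h$ lies in $\h^+_{m,a}$ with pendant hyperedges added. Both theorems hold in this case.

\medskip
\textbf{Case 2.} Every nontrivial component is a bush.

Theorem~\ref{general} holds, so assume that the minimum degree is at least 2. Let $u,h,x,g,y$ be a $2$-tail ending in a bush $C$. Every vertex of $g\setminus A$ other than $x$ can play the role of $y$, so it lies in exactly the two hyperedges $g$ and $h$. Hence $g\setminus A\subseteq h$. As $g\ne h$, it follows that $g$ contains some $u'\in A$. The same argument for the $2$-tail $u',g,y,h,x$ shows that every vertex of $h\setminus A$ other than $y$ lies in exactly $g$ and $h$. So $C$ is the common trace of $g$ and $h$, and it meets no other hyperedge.

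The sets $g\cap A$ and $h\cap A$ are distinct and nonempty, so by ($*$) there is no other nontrivial component. If $|C|=2$, then $\h\subseteq\h_{n,a,2}$. Otherwise $3\le|C|\le r-1$, the minimum degree is exactly 2, and $\h\subseteq\h^{++}_{n,a}$. \qed

\end{document}
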